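# Exact Onset of Spin Textures in Cigar-Shaped Dipolar Spinor Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the magnetic dipole-dipole interaction first produces a vortex in the mean-field ground state of an elongated ferromagnetic spinor condensate. For a spheroidal square-well trap of aspect ratio $A\ge5$ and any spin, we prove that the axially polarized state is the ground state exactly up to the classical curling radius. Beyond that radius a meron-like vortex grows continuously. For a trap of length $L$, the phase boundary is $A\sim L^{1/2}$ up to a logarithm, which corrects the earlier estimate $A\sim L^{2/3}$. For harmonic traps we obtain the boundary to leading order in $A$. No ansatz or symmetry is assumed, and the superflow energy is included.

## I. Introduction

The magnetic dipole-dipole interaction makes the spin of a ferromagnetic condensate sensitive to the shape of its trap. Simulations find axial, flare and vortex textures, depending on size and aspect ratio [1–4]. Lian [5] explained them by treating spin flow lines as Dirac strings that interact through their ends. By comparing trial textures, he estimated that a cigar of length $L$ crosses over from the flare to a meron-like vortex at $A\sim(L/\ell)^{2/3}$, where $\ell$ is the dipolar healing length. Such a comparison cannot exclude other textures.

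The same energy describes a soft ferromagnet. There, a polarized spheroid has long been known to become unstable to curling at a radius $R_c$ [6,7]. Brown's theorem [8] gives global minimality up to $R_c$ for a sphere. Aharoni [9] carried Brown's method over to prolate spheroids, and his is the closest earlier work. We claim neither the expression for $R_c$ nor the idea that it is the single-domain limit.

Brown's method, however, replaces the unit-length constraint by its volume average. We show in Appendix C that for all long spheroids this relaxed problem has states below the polarized one at $R_c$, so no such argument can reach $R_c$. The general bound for ellipsoids [10] rests on the Poincaré inequality and is smaller than $R_c$ by a factor of order $A$. For large bodies, pole-free textures of finite gradient energy exist [11], as Székelyhidi and Ziener recently proved for every smooth shape [12]. These constructions do not identify ground states.

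In this paper we use the pointwise constraint to prove global minimality up to $R_c$ for every $A\ge5$. We know of no earlier proof for an elongated trap. We then show that the ground state just above $R_c$ is a vortex, and we locate the corresponding transition in harmonic traps.

## II. Theoretical Formulation

Consider a condensate of uniform density and volume $V$ in the trap $x^2+y^2+(z/A)^2\le R^2$, with $A\ge1$. Its spin direction is a unit vector field $\mathbf m$, extended by zero outside. With the constants $\alpha,\lambda$ and the atomic mass $M$ of Ref. [5], the energy is

$$
H=\frac{\alpha}{M}\int_{\rm trap}|\nabla\mathbf m|^2+\frac\lambda2\int_{\mathbb R^3}|\nabla U|^2-\frac\lambda6V+H_s,\qquad \nabla^2U=\nabla\cdot\mathbf m .
$$

The second term is the Coulomb energy of the string ends, or poles, and the third is the string tension.

The superflow energy $H_s$ is omitted in Ref. [5]. We use two facts about it. First, $H_s\ge0$. Second, for $\mathbf m=\sin\theta\,\mathbf e_\phi+\cos\theta\,\mathbf e_z$ with axisymmetric $\theta$, the phase can be chosen so that the superfluid speed is proportional to $(1-\cos\theta)/\rho$ [13]. Then $H_s$ is quartic in $\theta$. All results hold with or without $H_s$.

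We measure lengths in units of $R$ and call the rescaled trap $\Omega$. Put $\zeta=z/A$, and let $a=\sqrt{1-\zeta^2}$ be the radius of a cross section. The $L^2$ norm $\|\cdot\|$ and product $(\cdot,\cdot)$ are averaged over $\Omega$. For any field $\mathbf v$ on $\Omega$ with potential $U$, define

$$\mathcal N(\mathbf v)=|\Omega|^{-1}\int_{\mathbb R^3}|\nabla U|^2\le\|\mathbf v\|^2 .$$

The polarized state $\mathbf e_z$ has $\nabla U=N\mathbf e_z$ inside $\Omega$, where

$$N=\frac1{A^2-1}\Big(\frac{A\,\mathrm{arcosh}A}{\sqrt{A^2-1}}-1\Big)$$

decreases with $A$ from $1/3$. Set $\ell^2=2\alpha/\lambda M$ and $t=NR^2/\ell^2$. Then $H+\lambda V/6=(\alpha V/MR^2)\,\mathcal E_t$, with

$$
\mathcal E_t=\|\nabla\mathbf m\|^2+\frac tN\,\mathcal N(\mathbf m)+\mathcal S, \tag{1}
$$

where $\mathcal S\ge0$ is the rescaled superflow energy. A ground state is a global minimizer among all finite-energy states, and one exists by the direct method. The polarized states have $\mathcal E_t=t$.

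Let $\mu$ be the lowest Neumann eigenvalue of $\Omega$ with an eigenfunction of the form $\psi(\rho,z)\cos\phi$. We take $\psi>0$ and $\|\psi\|=1$. The unit disk has first nonzero Neumann eigenvalue $\mu_D=3.3899\ldots$ and first nonzero radial one $\nu_D=14.68\ldots$. For $A\ge5$,

$$
N<0.056,\qquad \mu_D\le\mu<3.74,\qquad \omega\equiv1-A^{-2}\ge0.96 . \tag{2}
$$

The bounds on $\mu$, and the limit $\mu\to\mu_D$ as $A\to\infty$, are proved in Appendix B.

We now derive four inequalities.

**Axial gradients.** In terms of the Legendre polynomials $P_l$, define

$$
p_l=\frac{P_l'(\zeta)}{\|P_l'\|},\qquad k_l^2=\frac{(l-1)(l+2)}{4A^2},\qquad g_{li}=\frac{x_i\,\partial_zp_l}{k_l}.
$$

Here $l\ge1$ for $p_l$, while $l\ge2$ and $i=1,2$ for $g_{li}$. These functions are orthonormal, and the $p_l$ span the functions of $\zeta$.

In the coordinates $\mathbf x'=(x,y,\zeta)$ the trap is the unit ball. The form $\|\nabla'u\|^2-\|\mathbf x'\cdot\nabla'u\|^2$ has eigenvalue $j(j+3)$ on the orthogonal polynomials of degree $j$ [14]. By Legendre's equation, $p_l$ and $g_{li}$ are eigenfunctions with $j=l-1$. Dropping the negative term and dividing by $A^2$ gives

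$$
\|\nabla u\|^2\ge\omega\|\nabla_\perp u\|^2+\sum_l4k_l^2\Big[(u,p_l)^2+\sum_i(u,g_{li})^2\Big]. \tag{3}
$$

**Poles.** For any square-integrable field $\mathbf m$, put

$$\beta_l=(m_z,p_l),\qquad \mathbf b_l=(\mathbf m_\perp,p_l),\qquad \gamma_{li}=(m_z,g_{li}),\qquad \boldsymbol\gamma_1=0.$$

Appendix A shows that

$$
\mathcal N(\mathbf m)\ge\sum_lN_l\beta_l^2+\sum_l\frac{|\mathbf b_l+k_l\boldsymbol\gamma_l|^2}{d_l}, \tag{4}
$$

where

$$N=N_1<N_2<\cdots,\qquad d_1=\frac2{1-N},\qquad d_l\le\frac94+\frac5{4A^2}+3k_l^2 .$$

A transverse magnetization $\mathbf b_l$ can thus be screened by an axial one, $\boldsymbol\gamma_l$, that is odd across the trap. This is the main obstacle in the proof.

**Radial bending.** Let $\langle\cdot\rangle$ denote the average of Cartesian components over $\phi$. Such averaging is familiar from symmetry proofs for harmonic maps [15]. For a unit field, write

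$$
\mathbf c=\langle\mathbf m\rangle,\qquad \tilde{\mathbf m}=\mathbf m-\mathbf c,\qquad c=|\mathbf c|=\cos\theta,\qquad s=\langle|\tilde{\mathbf m}|^2\rangle^{1/2}=\sin\theta .
$$

Let $B=\partial_\rho\ln\psi$ and $B_D=\partial_\rho\ln J_1(\sqrt{\mu_D}\,\rho/a)$, and put

$$T=\|(\partial_\rho-B)\tilde{\mathbf m}_\perp\|^2+\|(\partial_\rho-B_D)\tilde m_z\|^2 .$$

We claim that for $A\ge5$,

$$
\|\partial_\rho\mathbf c\|^2+T\ge2\|1-c\|^2. \tag{5}
$$

Appendix B shows that both $B$ and $B_D$ are at least $X=(a^2-\rho^2)/\rho\ge0$. By the Cauchy–Schwarz inequality, the circle average of the integrand on the left of (5) is at least $c_\rho^2+(s_\rho-\hat Bs)^2$. Here $\hat B\ge X$ is a weighted mean of $B$ and $B_D$. Completing the square in the manner of Ref. [16] gives

$$
c_\rho^2+(s_\rho-\hat Bs)^2=(\theta_\rho-\hat Bs)^2+2\hat Bs(1-c)\theta_\rho\ \ge\ X\,\partial_\rho(1-c)^2 .
$$

For $\theta_\rho\ge0$ the inequality follows from $\hat B\ge X$. For $\theta_\rho<0$ its right side is nonpositive and its left side is a sum of squares.

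On almost every cross section, finite energy forces $c\to1$ at the axis. Integrating by parts with the measure $\rho\,d\rho$ therefore produces no boundary terms, and (5) follows.

**Unit length on a circle.** Let $h=\langle|\partial_\phi\tilde{\mathbf m}|^2-|\tilde{\mathbf m}|^2\rangle\ge0$. On every circle about the axis,

$$
0.65\,\langle\tilde m_z^2\rangle\le1.2\,(1-c)^2+0.8\,|\mathbf c_\perp|^2+\tfrac23h. \tag{6}
$$

To prove this, split $\mathbf m=\mathbf e+\mathbf o$ into its even and odd parts under $\phi\to\phi+\pi$. Unit length gives $\mathbf e\cdot\mathbf o=0$ and $|\mathbf e|^2+|\mathbf o|^2=1$. Hence $o_z^2\le(1-|\mathbf e|^2)\,y$, where $y=|\mathbf e_\perp|^2/|\mathbf e|^2$, with $y=1$ if $\mathbf e=0$. Moreover,

$$0.65(1-|\mathbf e|^2)\,y\le1.2(1-|\mathbf e|)^2+0.8|\mathbf e|^2y .$$

Indeed, this inequality is linear in $y$ and obvious at $y=0$. At $y=1$ it holds because $1.2(1-x)^2+1.45x^2\ge1.74/2.65>0.65$ for all $x$.

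Now write $\mathbf e=\mathbf c+\mathbf r$ and average, using

$$
\langle(1-|\mathbf e|)^2\rangle\le(1-c)^2+\langle|\mathbf r|^2\rangle,\qquad
\langle|\mathbf e_\perp|^2\rangle=|\mathbf c_\perp|^2+\langle|\mathbf r_\perp|^2\rangle,\qquad
\langle\tilde m_z^2\rangle=\langle o_z^2\rangle+\langle r_z^2\rangle .
$$

The terms in $\mathbf r$ add up to at most $2\langle|\mathbf r|^2\rangle$. Since $\mathbf r$ contains only harmonics of order two or more, $h\ge3\langle|\mathbf r|^2\rangle$. This proves (6).

## III. Application to square-well cigar traps

Our main result is the following.

*Let $A\ge5$ and*

$$R_c=\ell\sqrt{\mu/N}. \tag{7}$$

*For $R\le R_c$, the only ground-state textures are $\mathbf m=\pm\mathbf e_z$. For $R>R_c$, these are not ground states. As $R\downarrow R_c$, every ground state has the form*

$$\mathbf m=\pm\mathbf e_z\pm\epsilon\,\psi\,\mathbf e_\phi+o(\epsilon)\quad\text{in }H^1, \tag{8}$$

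*where $\epsilon^2$ is bounded above and below by positive multiples of $R/R_c-1$.*

**Below the threshold.** The radius $R_c$ corresponds to $t=\mu$. Define

$$\mathcal G=\|\nabla\mathbf m\|^2+\frac\mu N\mathcal N(\mathbf m)-\mu .$$

Then

$$
\mathcal E_t-t=\frac t\mu\,\mathcal G+\Big(1-\frac t\mu\Big)\|\nabla\mathbf m\|^2+\mathcal S. \tag{9}
$$

It suffices to show that $\mathcal G>0$ unless $\mathbf m=\pm\mathbf e_z$.

Let $h_\perp$ and $h_z$ be the contributions of the transverse and axial components to $h$. The ground-state substitution, with $\psi$ in $\Omega$ and with $J_1$ on each cross section, gives

$$
\begin{aligned}
\|\nabla\tilde{\mathbf m}_\perp\|^2&\ge\mu\|\tilde{\mathbf m}_\perp\|^2+\|(\partial_\rho-B)\tilde{\mathbf m}_\perp\|^2+(h_\perp,1),\\
\|\nabla_\perp\tilde m_z\|^2&\ge\mu_D\|\tilde m_z\|^2+\|(\partial_\rho-B_D)\tilde m_z\|^2+(h_z,1).
\end{aligned}
$$

We have used $\rho\le a\le1$, and the Neumann conditions remove the boundary terms. Apply (3) to $\mathbf c_\perp$ and to $\tilde m_z$. Since $\|\nabla\mathbf m\|^2=\|\nabla\mathbf c\|^2+\|\nabla\tilde{\mathbf m}\|^2$, we find

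$$
\begin{aligned}
\|\nabla\mathbf m\|^2\ge{}&\mu\|\tilde{\mathbf m}_\perp\|^2+\omega\mu_D\|\tilde m_z\|^2+\sum_l4k_l^2\big(|\mathbf b_l|^2+|\boldsymbol\gamma_l|^2\big)\\
&+0.96\big[\|\partial_\rho\mathbf c\|^2+T+(h,1)\big].
\end{aligned}\tag{10}
$$

Let $\bar{\mathbf m}(z)$ be the mean over a cross section. The disk eigenvalue gives $\|\partial_\rho\mathbf c\|^2\ge\nu_D\|\mathbf c-\bar{\mathbf m}\|^2$. We split $0.96=0.64+0.32$ and use (5) on the first part:

$$
0.96\big[\|\partial_\rho\mathbf c\|^2+T\big]\ge1.28\|1-c\|^2+4.69\|\mathbf c-\bar{\mathbf m}\|^2. \tag{11}
$$

Next we control the screened modes. For $\sigma,\tau>0$, the Cauchy–Schwarz inequality gives

$$
\sigma|\boldsymbol\gamma|^2+\tau|\mathbf b+k\boldsymbol\gamma|^2\ge\frac{|\mathbf b|^2}{k^2/\sigma+1/\tau}. \tag{12}
$$

Take $y=4k_l^2$, $\sigma=y+0.16$ and $\tau=\mu/Nd_l$. By (2) and the bound on $d_l$,

$$
\frac{k_l^2}\sigma+\frac1\tau\le\frac14-\frac{0.04}{y+0.16}+0.039+0.0125\,y\le0.2+0.075\,y .
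$$

The last step bounds a concave function by its tangent at $y=0.64$. Also,

$$y+\frac1{0.2+0.075y}\ge\frac2{\sqrt{0.075}}-\frac83>4.63 .$$

Therefore, for every $l$,

$$
4k_l^2\big(|\mathbf b_l|^2+|\boldsymbol\gamma_l|^2\big)+\frac{\mu}{Nd_l}|\mathbf b_l+k_l\boldsymbol\gamma_l|^2\ge4.63\,|\mathbf b_l|^2-0.16\,|\boldsymbol\gamma_l|^2. \tag{13}
$$

We now combine (4), (10), (11) and (13). We use $\sum|\boldsymbol\gamma_l|^2\le\|\tilde m_z\|^2$ and the identity

$$1=\|\tilde{\mathbf m}_\perp\|^2+\|\tilde m_z\|^2+\|\mathbf c-\bar{\mathbf m}\|^2+\sum_l\big(|\mathbf b_l|^2+\beta_l^2\big).$$

By (2), $\mu-\omega\mu_D+0.16<0.65$ and $4.63-\mu>0.89$. With $Z=\|\mathbf c-\bar{\mathbf m}\|^2+\sum|\mathbf b_l|^2$, we obtain

$$
\mathcal G\ge-0.65\|\tilde m_z\|^2+1.28\|1-c\|^2+0.89\,Z+0.96\,(h,1)+\mu\sum_l\Big(\frac{N_l}N-1\Big)\beta_l^2 .
$$

Since $Z\ge\|\mathbf c_\perp\|^2$, inequality (6) absorbs the only negative term:

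$$
\mathcal G\ge0.08\big(\|1-c\|^2+Z\big)+\mu\Big(\frac{N_2}N-1\Big)\sum_{l\ge2}\beta_l^2 .
$$

Reverse $\mathbf m$ if necessary so that $\beta_1\ge0$, and put $\mathbf v=\mathbf m-\mathbf e_z$. Then

$$\tfrac12\|\mathbf v\|^2=1-\beta_1\le\|1-c\|+\|\mathbf c-\beta_1\mathbf e_z\|,\qquad \|\mathbf c-\beta_1\mathbf e_z\|^2=Z+\sum_{l\ge2}\beta_l^2 .$$

Hence there is a constant $K(A)>0$ such that

$$\mathcal G\ge K\|\mathbf v\|^4. \tag{14}$$

Together with (9), this proves the statement for $R\le R_c$.

**Above the threshold.** The field of the polarized state is uniform, and $v_z=-|\mathbf v|^2/2$. Thus

$$
\mathcal E_t-t=\|\nabla\mathbf v\|^2-t\|\mathbf v\|^2+\frac tN\mathcal N(\mathbf v)+\mathcal S. \tag{15}
$$

Take the trial state $\mathbf m=\epsilon\psi\,\mathbf e_\phi+\sqrt{1-\epsilon^2\psi^2}\,\mathbf e_z$. Its azimuthal part has no poles, so

$$\mathcal E_t-t=-(t-\mu)\epsilon^2+O(\epsilon^4).$$

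The polarized state is therefore not a ground state for any $t>\mu$. For $\mu<t<2\mu$, the minimum of $\mathcal E_t-t$ is at most $-K'(t-\mu)^2$ for some $K'>0$.

For a ground state in this range, (15) gives $\|\nabla\mathbf v\|^2\le t\|\mathbf v\|^2$. Equations (9) and (14) then give

$$K\|\mathbf v\|^4-2(t-\mu)\|\mathbf v\|^2\le\mathcal E_t-t\le-K'(t-\mu)^2 .$$

So $\epsilon^2\equiv\|\mathbf v\|^2$ is comparable to $t-\mu$, and the energy gain is comparable to $(t-\mu)^2$.

It remains to find the shape. The fields $\mathbf v/\epsilon$ are bounded in $H^1$. Let $\mathbf w$ be any weak limit as $t\downarrow\mu$. Then $\|\mathbf w\|=1$. Also $w_z=0$, because $v_z=-|\mathbf v|^2/2$ and $H^1\subset L^4$. By (15),

$$\|\nabla\mathbf w\|^2+\frac\mu N\mathcal N(\mathbf w)\le\mu .$$

Apply (3), (4) and (13) with $\boldsymbol\gamma_l=0$, and use $\omega\nu_D>4.63$. They show that the left side is at least $4.63\|\langle\mathbf w\rangle\|^2+\|\nabla\tilde{\mathbf w}\|^2$, and $\|\nabla\tilde{\mathbf w}\|^2\ge\mu\|\tilde{\mathbf w}\|^2$.

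Hence $\langle\mathbf w\rangle=0$, and $\mathbf w=\psi\,\mathsf M\,\mathbf e_\rho$ for a constant $2\times2$ matrix $\mathsf M$. It follows that $\mathcal N(\mathbf w)=0$, so $\mathbf w$ is tangent to the wall. This makes $\mathsf M$ antisymmetric, and $\mathbf w=\pm\psi\,\mathbf e_\phi$. Finally, $\limsup\|\nabla\mathbf v/\epsilon\|^2\le\mu=\|\nabla\mathbf w\|^2$, so the convergence is strong. This proves (8).

**The phase boundary.** For large $A$, Eq. (7) and $L=2AR$ give

$$
R_c\simeq\frac{1.841\,\ell A}{\sqrt{\ln2A-1}},\qquad L\simeq\frac{3.68\,\ell A^2}{\sqrt{\ln2A-1}} .
$$

The estimate of Ref. [5] corresponds to $R\sim\ell A^{1/2}$, which is too small by a factor of order $\sqrt{A/\ln A}$. The change of texture is also a sharp, continuous phase transition, at which the vortex chooses a handedness.

**Smaller aspect ratios.** For $1<A<5$ we do not obtain the exact threshold, but we can bracket it. Expand $\mathbf m$ in the modes $\mathbf b_l,\beta_l,\boldsymbol\gamma_l$ and a remainder $\mathbf m'$. The remainder has zero mean on each cross section, and the ball form behind (3) is at least $4\|\mathbf m'\|^2$ on it. Since $\omega\mu_D+4A^{-2}\ge\mu_D$, and $k_l^2\ge A^{-2}$ for $l\ge2$,

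$$\|\nabla\mathbf m\|^2\ge\mu_D\Big(\|\mathbf m'\|^2+\sum_l|\boldsymbol\gamma_l|^2\Big)+\sum_l4k_l^2|\mathbf b_l|^2 .$$

Set $t=7/3$. For $l\ge2$, use (12) with $\sigma=1.05<\mu_D-t$ and $1/\tau=Nd_l/t\le(2.25+4.25k_l^2)/7$. The coefficient of $|\mathbf b_l|^2$ is then at least

$$4k_l^2+\frac1{0.322+1.56k_l^2}>2.37>t .$$

For $l=1$ we have $Nd_1\le1$, and $N_l\ge N$ handles the $\beta_l$. Hence $\mathcal E_t\ge t$ at $t=7/3$, and for smaller $t$ by the argument of (9).

The eigenvalue $\mu$ decreases with $A$ from its spherical value $2.0816^2<4.34$. So for every $A\ge1$, the polarized state ceases to be a ground state at a radius between $0.73R_c$ and $R_c$.

## IV. Application to harmonic cigar traps

In a harmonic trap we fix the density at its Thomas–Fermi profile $n=1-\rho^2-\zeta^2$, and let $\ell$ refer to the central density. The energy becomes

$$\mathcal E_t=\|\sqrt n\,\nabla\mathbf m\|^2+\frac tN\mathcal N(n\mathbf m)+\mathcal S .$$

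The axial state is now the flare of Refs. [3,5], so we ask when its deviation from $\pm\mathbf e_z$ vanishes as $A\to\infty$.

Let $\mu_{TF}$ be the first nonzero eigenvalue of $\int(1-\rho^2)|\nabla u|^2/\int(1-\rho^2)u^2$ on the unit disk. Subtracting $(\rho u_\rho)^2$ from $|\nabla u|^2$ gives a form with eigenvalues $j(j+4)$ [14]. So $\mu_{TF}\ge5$, and nonconstant radial modes have eigenvalue at least $12$. The trial function $x(1-2\rho^2/5)$ gives $\mu_{TF}\le50/9$. The lowest mode therefore has angular number one.

*Let $A\to\infty$ at fixed $t>0$. If $t\le\mu_{TF}$, all ground states approach $\pm\mathbf e_z$ in the norm $\|\cdot\|$. If $t>\mu_{TF}$, no sequence of ground states does. The threshold is thus $R\simeq\ell A\sqrt{\mu_{TF}/\ln A}$.*

Let $(\mathbf f,q)$ be the density-weighted mean of $(\mathbf m_\perp,m_z)$ on a cross section. The definition of $\mu_{TF}$ gives

$$\|\sqrt n\,\nabla_\perp\mathbf m\|^2\ge\frac38\mu_{TF}\int_{-1}^1a^2\big(1-q^2-|\mathbf f|^2\big)\,d\zeta .$$

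Appendix D proves that along a subsequence of ground states, $q$ converges almost everywhere to a limit that we also call $q$, and

$$
\|\sqrt n\,\partial_z\mathbf m\|^2\ge\frac38\cdot6\int a^2|\mathbf f|^2d\zeta-o(1),\qquad
\liminf\frac{\mathcal N(n\mathbf m)}N\ge\frac3{32}\int\big[(a^4q)'\big]^2d\zeta. \tag{16}
$$

Since $6>\mu_{TF}$, the terms in $\mathbf f$ have a nonnegative sum. Integration by parts then gives

$$
\liminf\mathcal E_t\ge\frac{8t}{35}+\frac38\int\Big\{a^2\big[\mu_{TF}-ta^2(1-3\zeta^2)\big](1-q^2)+\frac t4a^8q'^2\Big\}d\zeta. \tag{17}
$$

The energy of $\mathbf e_z$ tends to $8t/35$, by Appendix D. For $t\le\mu_{TF}$, the square bracket is positive almost everywhere. A ground state must then have $q\equiv\pm1$, which is the first claim.

For $t>\mu_{TF}$, choose a smooth disk mode $\chi(\rho)\cos\phi$ with Rayleigh quotient $\mu'<t$, and normalize the weighted mean of $\chi^2$ to one. Take

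$$m_\rho=0,\qquad m_\phi=\epsilon\,G(\zeta)\,\chi(\rho/a),\qquad m_z=\sqrt{1-m_\phi^2},$$

with $G$ smooth and supported near $\zeta=0$. By Appendix D, the limiting energy is

$$\frac{8t}{35}+\frac38\epsilon^2\int a^2G^2\big[\mu'-ta^2(1-3\zeta^2)\big]d\zeta+O(\epsilon^4).$$

This is below $8t/35$ for small $\epsilon$. By (17), ground states cannot have $q\equiv\pm1$, which is the second claim.

## V. Conclusion

We have located the onset of the vortex exactly in square-well cigars with $A\ge5$, and asymptotically in harmonic cigars. In both cases the critical radius grows as $\ell A/\sqrt{\ln A}$, with or without superflow. With $H_s$ omitted, Eq. (7) is the exact single-domain radius of a soft ferromagnetic spheroid with $A\ge5$. The exact threshold for $1<A<5$ and the ground state far above threshold remain open.

## Appendix A: Energy of the poles

For any finite-energy potential $u$, the standard variational principle [17] gives

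$$\mathcal N(\mathbf m)\ge2(\mathbf m,\nabla u)-|\Omega|^{-1}\int_{\mathbb R^3}|\nabla u|^2 .$$

Inside $\Omega$, take combinations of $AP_l(\zeta)/\|P_l'\|$ and $x_ip_l$. Their gradients are $p_l\mathbf e_z$ and $p_l\mathbf e_i+k_lg_{li}\mathbf e_z$, which are mutually orthogonal. Extend them harmonically outside.

We use the spheroidal coordinates

$$\rho=r\sqrt{1-\eta^2},\qquad z=\xi\eta,\qquad \xi=\sqrt{r^2+A^2-1},$$

in which the wall is $r=1$. The boundary values are surface harmonics $Y$, proportional to $P_l^j(\eta)$ times $\cos j\phi$ or $\sin j\phi$, with $j=0,1$. The extensions are therefore orthogonal as well. Their exterior energies are $Ae_{lj}\int Y^2d\eta\,d\phi$, where

$$
e_{lj}=\frac1A\min_{w(A)=1}\int_A^\infty\Big[r^2w_\xi^2+\Big(l(l+1)+\frac{j^2(A^2-1)}{r^2}\Big)w^2\Big]d\xi .
$$

Optimizing the coefficients yields (4), with

$$\frac1{N_l}=1+\frac{2A^2e_{l0}}{l(l+1)},\qquad d_l=1+k_l^2+e_{l1}.$$

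The ratio $e_{l0}/l(l+1)$ strictly decreases with $l$, so $N_l$ increases. For $l=1$ the trial potentials are proportional to the exact potentials of a uniformly polarized spheroid. Hence $N_1=N$ and $d_1=2/(1-N)$.

For $j=1$, insert $w=r^{-2}$ and use $A\le\xi\le A+(r^2-1)/2A$. This gives

$$e_{l1}\le1+\frac1{2A^2}+\frac{l(l+1)}{2A^2}+\frac{1-A^{-2}}4=\frac54+\frac5{4A^2}+2k_l^2 ,$$

which is the stated bound on $d_l$.

For $j=0$, the minimizer is the Legendre function $Q_l(\xi/\sqrt{A^2-1})$, up to normalization. Its logarithmic singularity gives $e_{l0}\sim1/\ln A$ at fixed $l$. Consequently $N_l/N\to l(l+1)/2$ as $A\to\infty$.

## Appendix B: The curling mode

The disk inequality on each cross section gives $\mu\ge\mu_D\|\psi/a\|^2\ge\mu_D$.

For an upper bound, the trial profile $a^p\chi(\rho/a)$ gives

$$
\mu\le\frac{2p+3}{2p+2}\;\frac{\overline{\chi'^2+\chi^2/x^2}+\overline{(p\chi-x\chi')^2}/(2pA^2)}{\overline{\chi^2}},
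$$

where bars are averages over the unit disk with radial coordinate $x$. For $p=9$ and $\chi=x-x^3/3$, the three averages are $28/27$, $67/3$ and $11/36$. Hence

$$\mu\le\frac{21}{20}\cdot\frac{112+134A^{-2}}{33}<3.74\qquad(A\ge5).$$

Taking $\chi=J_1(\sqrt{\mu_D}\,x)$ and $p$ large shows that $\mu\to\mu_D$.

We next prove $B\ge X$. In the coordinates of Appendix A, the eigenfunction separates [18] as $\psi=\rho\,W(r)Y(\eta)$, with $W,Y>0$ and $Y$ even. The equations are

$$
\big[(1-\eta^2)^2Y'\big]'=\big[\mu(A^2-1)\eta^2-\Lambda\big](1-\eta^2)Y,\qquad
r^2W_{\xi\xi}+4\xi W_\xi+(\mu\xi^2-\Lambda)W=0 .
$$

The function $(1-\eta^2)^2Y'$ vanishes at $\eta=0$ and $\eta=1$. So $\Lambda>0$, and the derivative of this function changes sign once, from negative to positive. Hence $Y'\le0$ on $[0,1]$.

The function $g=-W_r/(rW)$ satisfies

$$rg'=\mu-\frac\Lambda{\xi^2}-4g+r^2g^2-\frac{r^2g}{\xi^2},$$

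and the Neumann condition is $g(1)=1$. Wherever $g=1$, the right side equals

$$\Gamma(r)=\mu-4-\Lambda\xi^{-2}+r^2(1-\xi^{-2}),$$

which is strictly increasing. Also $g(0)=1+\Gamma(0)/4$.

Suppose that $g>1$ somewhere. Then $g$ returns to $1$ at some later $r_*\le1$, where $\Gamma(r_*)\le0$. So $\Gamma<0$ on $[0,r_*)$. But then $g$ starts below $1$ and cannot reach $1$ before $r_*$, a contradiction. Thus $g\le1$.

At fixed $z$, both $r$ and $\sqrt{1-\eta^2}$ increase with $\rho$, and their product is $\rho$. So $\rho B$ is a convex combination of

$$\frac{d\ln(rW)}{d\ln r}=1-r^2g\qquad\text{and}\qquad 1+\frac{d\ln Y}{d\ln\sqrt{1-\eta^2}}\ge1 .$$

Therefore $\rho B\ge1-r^2$. Since $\xi/A\ge r$ inside the trap, we have $r^2\le\rho^2+\zeta^2$, and so $B\ge X$.

Finally, the product formula for $J_1$ shows that $(1-xJ_1'/J_1)/x^2$ increases up to the first zero of $J_1$. It equals $1/\mu_D$ at $x=\sqrt{\mu_D}$. Hence $\rho B_D\ge1-\rho^2/a^2\ge\rho X$.

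## Appendix C: Failure of the averaged constraint

We show that for all large $A$ there is a pole-free field with $\|\nabla\mathbf v\|^2<\mu\|\mathbf v\|^2$. Once normalized, it satisfies the averaged constraint and has energy below that of the polarized state at $t=\mu$, with $\mathcal S$ omitted.

Let $\Phi\propto\psi\cos\phi$ with $\int_\Omega\Phi^2=1$. Let $\mathbf v=\Phi\mathbf e_z-\nabla u$ be the divergence-free, tangent projection of $\Phi\mathbf e_z$. Then $u\propto\cos\phi$, and $\int|\nabla u|^2=\int\Phi u_z$.

For such a field, $\int|\nabla\mathbf v|^2=\int|\nabla\times\mathbf v|^2-\int_{\partial\Omega}\mathrm{II}(\mathbf v,\mathbf v)$, where $\mathrm{II}\ge0$ is the second fundamental form of the wall. Keeping only the azimuthal curvature gives

$$
D\equiv\int\big(|\nabla\mathbf v|^2-\mu|\mathbf v|^2\big)\le-\int\Phi_z^2+\mu\int|\nabla u|^2-\int dz\oint\frac{u^2}{a^3},
$$

where $\oint$ is the arc-length integral around a cross section. Integration by parts gives

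$$\int|\nabla u|^2=-2\int u\Phi_z-2\int dz\oint a_zu\Phi-\int|\nabla u|^2 .$$

We bound the boundary term by

$$2\mu|a_zu\Phi|\le\frac{u^2}{2a^3}+\frac{2\mu^2a\,\Phi^2}{A^2},$$

and use $\oint\Phi^2\le a\int|\nabla_\perp\Phi|^2$ on each cross section.

The Robin eigenvalue of a disk strictly exceeds the Neumann one. So on each cross section,

$$\mu\int|\nabla_\perp u|^2+\oint\frac{u^2}{2a^3}\ge\Lambda_*\int u^2,$$

with $\Lambda_*>\mu_D^2$ independent of $A$. Maximizing over $u$, we get

$$D\le-\Big(1-\frac{\mu^2}{\Lambda_*}\Big)\int\Phi_z^2+\frac{2\mu^3}{A^2}.$$

As $A\to\infty$ we have $\mu\to\mu_D$, and $\mu\ge\mu_D\int\Phi^2/a^2$ forces $\int\zeta^2\Phi^2\to0$. Compactness of $H^1$ in $L^2$ on the unit ball then implies $A^2\int\Phi_z^2\to\infty$. Thus $D<0$ for large $A$.

## Appendix D: Slender limit in the harmonic trap

**Trial energies.** Let $v(\rho,\zeta)$ be a fixed Lipschitz function that vanishes on the wall, with cross-sectional mean $\bar v$. In Fourier space, $\mathcal N(v\mathbf e_z)$ has the multiplier $\kappa^2/(A^2k_\perp^2+\kappa^2)$, where $\kappa$ is conjugate to $\zeta$. The region of small $k_\perp$ gives the leading logarithm. Since $N\sim A^{-2}\ln A$, we obtain the slender-body formula

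$$\frac{\mathcal N(v\mathbf e_z)}N\to\frac38\int\big[(a^2\bar v)'\big]^2d\zeta .$$

For $v=nm_z$ we have $\bar v=a^2q/2$. This gives the two trial energies of Sec. IV, because azimuthal components carry no poles. In particular, ground-state energies stay bounded, and $\mathcal N(n\mathbf m)=O(N)$.

**Axial poles.** Apply (4) to $n\mathbf m$. It gives $\sum(N_l/N)\beta_l^2=O(1)$. The ratios $N_l/N$ increase with $l$ and tend to $l(l+1)/2$. So the sequences $(\beta_l)$ have uniformly small tails as $A\to\infty$, and a subsequence of the means converges in $L^2$ and almost everywhere. Legendre's equation gives

$$\sum_l\frac{l(l+1)}2\beta_l^2=\frac38\int\big[(a^2\bar v)'\big]^2d\zeta .$$

Fatou's lemma now proves the second inequality in (16).

**Transverse magnetization.** Define the cross-sectional integrals

$$\mathbf P=\int n\,\mathbf m_\perp=\frac{\pi a^4}2\,\mathbf f,\qquad \mathbf Q=\int n\,m_z\,\mathbf x_\perp .$$

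Since $n$ vanishes on the wall and $\partial_zn=O(1/A)$,

$$\mathbf P_z=\int n\,\partial_z\mathbf m_\perp+O(1/A),\qquad \mathbf Q_z=\int n\,\mathbf x_\perp\partial_zm_z+O(1/A).$$

Fix a smooth $w(\zeta)\ge0$ with compact support in $(-1,1)$. Use the potential $u=w\,\mathbf x_\perp\cdot\mathbf P$, cut off smoothly for $1\le\rho\le2$. It has $\int|\nabla u|^2=O(A)$, so

$$\int w\,\mathbf P\cdot(\mathbf P-\mathbf Q_z)\,dz=\int_\Omega n\mathbf m\cdot\nabla u=O(A\sqrt N)=o(A).$$

On each cross section, $\int n\,x^2=\pi a^6/12$. The Cauchy–Schwarz and Bessel inequalities then give

$$\int w|\mathbf P|^2dz\le\int w|\mathbf Q_z|^2dz+o(A)\le\int_\Omega w\,\frac{\pi a^6}{12}\,n\,(\partial_zm_z)^2+o(A).$$

Choose $w\le12/\pi a^6$, with equality except near the tips, and divide by $|\Omega|=4\pi A/3$. The tips contribute arbitrarily little to $\int a^2|\mathbf f|^2d\zeta$, because $|\mathbf f|\le1$. This proves the first inequality in (16).

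## References

1. S. Yi and H. Pu, Phys. Rev. Lett. **97**, 020401 (2006).
2. Y. Kawaguchi, H. Saito and M. Ueda, Phys. Rev. Lett. **97**, 130404 (2006).
3. M. Takahashi, S. Ghosh, T. Mizushima and K. Machida, Phys. Rev. Lett. **98**, 260403 (2007).
4. J. A. M. Huhtamäki et al., *Spin textures in condensates with large dipole moments*, arXiv:1007.2027.
5. B. Lian, *Spontaneous Spin Textures in Dipolar Spinor Condensates: A Dirac String Gas Approach*, arXiv:1501.02019.
6. W. F. Brown, Jr., Phys. Rev. **105**, 1479 (1957).
7. E. H. Frei, S. Shtrikman and D. Treves, Phys. Rev. **106**, 446 (1957).
8. W. F. Brown, Jr., J. Appl. Phys. **39**, 993 (1968).
9. A. Aharoni, J. Appl. Phys. **63**, 5879 (1988); **90**, 4645 (2001).
10. G. Di Fratta, C. Serpico and M. d'Aquino, Physica B **407**, 1368 (2012).
11. A. S. Arrott, B. Heinrich and A. Aharoni, IEEE Trans. Magn. **15**, 1228 (1979).
12. L. Székelyhidi and D. Ziener, *Magnetic vector fields with isolated singularities*, arXiv:2611.32243.
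13. N. D. Mermin and T.-L. Ho, Phys. Rev. Lett. **36**, 594 (1976).
14. C. F. Dunkl and Y. Xu, *Orthogonal Polynomials of Several Variables* (Cambridge University Press, 2014).
15. E. Sandier and I. Shafrir, Differential Integral Equations **6**, 1531 (1993).
16. A. A. Belavin and A. M. Polyakov, JETP Lett. **22**, 245 (1975).
17. G. Di Fratta, C. B. Muratov, F. N. Rybakov and V. V. Slastikov, *Variational principles of micromagnetics revisited*, arXiv:1905.04568.
18. C. Flammer, *Spheroidal Wave Functions* (Stanford University Press, 1957).
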